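\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Grushin equations observed from measurable sets]{Observability of Grushin-type parabolic equations from measurable sets: thickness, minimal time and critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

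\begin{document}

\begin{abstract}
We study the equation $\partial_tu-\Delta_xu-|x|^{2\gamma}\Delta_yu=\1_Eh$ on $\R^n\times\R^m$ for measurable sets $E$ that need not be products.

(i) For every $\gamma>0$, stabilizability is equivalent to thickness of $E$ in the Grushin metric. For $\gamma<1$ so is null controllability, and we obtain the optimal order of the cost.

(ii) For $\gamma=1$, the minimal time of a thick set is $\frac1{2n}\sup_y\inf\{|x|^2:(x,y)\in\overline E\}$ under a mild lower density condition. No connectedness or openness is needed.

(iii) For $\gamma>1$, in all dimensions, a thick strip $F\times\R^m$ is observable if and only if $\log(1/|F\cap B_r|)=O(r^{-2(\gamma+1)/(\gamma-1)})$ as $r\to0$, and we determine its minimal time exactly. This closes the gap left by Huang, Wang and Yu. The same exponent is critical for arbitrary measurable sets when $m=1$, whereas for $m\ge2$ the criterion does not extend beyond strips.
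\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background and Motivation}
Fix $n,m\ge1$, $\gamma>0$ and a measurable set $E\subset\R^n_x\times\R^m_y$. Our subject is the system
\begin{equation}\label{sys}
\partial_tu+Au=\1_Eh,\qquad u(0)\in L^2(\R^{n+m}),\qquad A=-\Delta_x-|x|^{2\gamma}\Delta_y,
\end{equation}
where $A$ is the Friedrichs realization. We write $\|\cdot\|$ for the $L^2$ norm on the whole space and $\|\cdot\|_X$ for the norm of $L^2(X)$.

\begin{enumerate}[label=\textbf{(D$_{\arabic*}$)},leftmargin=2.6em]
\item \textbf{Null controllability.} By duality, every initial state can be steered to $0$ in time $T$ by an $L^2$ control exactly when
\begin{equation}\label{obs}
\|e^{-TA}g\|^2\le C_{\rm obs}\int_0^T\|e^{-tA}g\|_E^2\,dt\qquad\text{for all }g\in L^2(\R^{n+m}).
\end{equation}
\item \textbf{Minimal time.} $T_{\min}(E)\in[0,\infty]$ is the infimum of the times for which \eqref{obs} holds. The set $E$ is \emph{observable} if this infimum is finite.
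\item \textbf{Stabilizability.} The system is \emph{exponentially stabilizable} if $e^{-t(A+\1_EK)}$ decays exponentially for some bounded operator $K$. It is \emph{completely stabilizable} if every decay rate can be achieved.
\end{enumerate}

For the heat equation on $\R^n$, the observable sets are the \emph{thick} ones, which fill a fixed proportion of every ball of some fixed radius \cite{EV,WWZZ}. For the Grushin equation on a rectangle, Beauchard, Cannarsa and Guglielmi \cite{BCG} found the three regimes $\gamma<1$, $\gamma=1$ and $\gamma>1$. At $\gamma=1$, minimal times for strips in bounded domains were computed in \cite{BMM,BDE,ABM} and, in higher dimension, in \cite{DT,Van}. A set that misses a horizontal band is never observable \cite{Koe17,Lis}. Non-rectangular planar regions were treated in \cite{DK,DKR}, where the upper bounds use a path that crosses the domain inside the control region. Boulard, Hayat and Tr\'elat \cite{BHT} recently obtained minimal times on almost-Riemannian surfaces. On unbounded domains, spectral inequalities were proved in \cite{AS} for integer $\gamma$ on cylinders, and in \cite{JW} for equidistributed strips.

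The closest work is that of Huang, Wang and Yu \cite{HWY}, who study \eqref{sys} for products $E=E_1\times E_2$. They show that stabilizability, and null controllability when $\gamma<1$, hold exactly when both factors are thick. For $\gamma=1$ they compute the minimal time of thick strips $E_1\times\R^m$. For $\gamma>1$, $n=1$ and thick strips, they prove that
\[
\log\frac1{|E_1\cap(-r,r)|}=O(r^{-\kappa})\quad(r\to0)
\]
is sufficient for observability with $\kappa=2$, and necessary with $\kappa=2(\gamma+1)/(\gamma-1)$. We close this gap in every dimension and find the minimal time. We also remove the product structure in all three regimes.

\subsection{Main Theorems}
Throughout, $B_r=B(0,r)$, $p=1+\gamma$ and, when $\gamma>1$,
\[
\theta=\frac{2(\gamma+1)}{\gamma-1}=\frac{2p}{p-2}.
\]
Two geometric notions enter the statements.
\begin{enumerate}[label=\textbf{(D$_{\arabic*}$)},start=4,leftmargin=2.6em]
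\item \textbf{Grushin thickness.} For $z=(x,y)$ let $Q_L(z)=B(x,L)\times B(y,L(L+|x|)^\gamma)$. These boxes are comparable to the balls of the Grushin metric. We call $E$ \emph{$\gamma$-thick} if there are $L,\delta>0$ with $|E\cap Q_L(z)|\ge\delta|Q_L(z)|$ for all $z$.
\item \textbf{Mass near the degeneracy.} For $b,r>0$ let
\[
\fm_E(b,r)=\inf_{y\in\R^m}|E\cap(B_b\times B(y,r))|.
\]
When $\gamma>1$, put $D_E(r)=-\log\fm_E(r,r^p)$ and $L_E=\limsup_{r\downarrow0}r^\theta D_E(r)\in[0,\infty]$.
\end{enumerate}

\subsubsection{Stabilizability for $\gamma>0$ and null controllability for $0<\gamma<1$}
Let $P_\lambda$ denote the spectral projection on $[0,\lambda]$.

\begin{theorem}\label{T1}
For $\gamma>0$ and measurable $E$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $E$ is $\gamma$-thick;
\item there is $C$ such that $\|u\|\le e^{C\lambda^{p/2}}\|u\|_E$ for all $\lambda\ge1$ and $u\in\Ran P_\lambda(A)$;
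\item \eqref{sys} is completely stabilizable;
\item \eqref{sys} is exponentially stabilizable.
\end{enumerate}
Every observable set is $\gamma$-thick. If $\gamma<1$ and $E$ is $\gamma$-thick, then \eqref{obs} holds for all $T>0$, with $C_{\rm obs}\le\exp(CT^{-(1+\gamma)/(1-\gamma)})$ for $T\le1$.
\end{theorem}

\begin{enumerate}[label=$\boldsymbol{(a_{\arabic*})}$,leftmargin=2.6em]
\item A product is $\gamma$-thick exactly when both factors are thick, so Theorem~\ref{T1} contains \cite[Theorem 1.1]{HWY}. In general the condition depends on $\gamma$. For instance, $\{\sin(y_1(1+|x|)^{-\gamma})>0\}$ is $\gamma$-thick but not thick in the Euclidean sense. See \cite{DLR} for a Riemannian analogue.
\item The powers of $\lambda$ and $T$ are optimal whenever $E$ is at positive distance from $\{x=0\}$. The cost exponents in \cite{HWY} are $\frac{3+\gamma}{1-\gamma}$ for $\gamma\ge\frac12$ and $\frac{11+2\gamma}{1-2\gamma}$ for $\gamma<\frac12$.
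\end{enumerate}

\subsubsection{Critical degeneracy: $\gamma=1$}

\begin{theorem}\label{T2}
Let $\gamma=1$ and $b>0$, and let $E$ be measurable.
\begin{enumerate}[label=(\roman*)]
\item If $\fm_E(b,r)=0$ for some $r>0$, then $T_{\min}(E)\ge b^2/(2n)$.
\item If $E$ is $1$-thick and, for some $\kappa\in(0,1)$, $\fm_E(b,r)\ge\exp(-r^{-\kappa})$ for all small $r$, then $T_{\min}(E)\le b^2/(2n)$.
\end{enumerate}
\end{theorem}

\begin{enumerate}[label=$\boldsymbol{(b_{\arabic*})}$,leftmargin=2.6em]
\item For strips we recover the minimal time of \cite[Theorem 1.2]{HWY}. In (ii), however, $E$ may be disconnected, pinched or nowhere dense. For open sets with $n=m=1$ the result should be compared with \cite{DK,DKR,BHT}, and we make no claim of priority in that case.
\item Some rate is needed in (ii). By (i), $\R^n\times\{|y|>2^{-k}\}$ violates \eqref{obs} with $T=C_{\rm obs}=k$. The violation persists for $\R^n\times E_2$ if $|E_2\cap B_{2^{-k}}|$ is small enough. A dense open set $E_2\supset\{|y|>1\}$ with this property for every $k$ gives an unobservable set with $\fm_E(b,r)>0$ for all $b,r$.
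\end{enumerate}

\subsubsection{Strong degeneracy: $\gamma>1$}
Let $H_s=-\Delta_x+s^2|x|^{2\gamma}$ and $H=H_1$. Let $\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $H$; those of $H_s$ are $\lambda_js^{2/p}$. For $F\subset\R^n$ put $D(r)=-\log|F\cap B_r|$ and
\[
\varrho_j(s)=\min\{\|\phi\|_F:\ H_s\phi=\lambda_js^{2/p}\phi,\ \|\phi\|=1\},\qquad
T_j=\limsup_{s\to\infty}\frac{\log(1/\varrho_j(s))}{\lambda_js^{2/p}}.
\]
For $E=F\times\R^m$ we have $L_E=\limsup_{r\downarrow0}r^\theta D(r)$.

\begin{theorem}\label{T3}
Let $\gamma>1$ and $E=F\times\R^m$, where $F\subset\R^n$ is thick.
\begin{enumerate}[label=(\roman*)]
\item $T_{\min}(E)=\max_jT_j$, and there are $c,C>0$ depending only on $n,\gamma$ such that
\[
cL_E^{\frac{\gamma-1}{\gamma+1}}\le T_{\min}(E)\le CL_E^{\frac{\gamma-1}{\gamma+1}}.
\]
Thus $E$ is observable if and only if $L_E<\infty$, and $T_{\min}(E)=0$ if and only if $L_E=0$.
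\item If $n=1$, then
\begin{equation}\label{T0}
T_{\min}(E)=T_0=\limsup_{s\to\infty}\frac{\inf_{r>0}\big(D(r)+2sr^p/p\big)}{2\lambda_0s^{2/p}}.
\end{equation}
This equals $\frac1{2\lambda_0}\big(\frac{\gamma+1}{\gamma-1}L_E\big)^{\frac{\gamma-1}{\gamma+1}}$ when $r^\theta D(r)$ has a limit. Moreover, \eqref{obs} holds at a given time $T>0$, the critical time included, if and only if
\begin{equation}\label{crit}
\liminf_{s\to\infty}s^{-1/p}e^{\lambda_0Ts^{2/p}}\varrho_0(s)>0.
\end{equation}
\end{enumerate}
\end{theorem}

It is natural to ask whether $L_E<\infty$ characterizes observability among all $\gamma$-thick sets. This is true up to the endpoint when $m=1$, and false when $m\ge2$.

\begin{theorem}\label{T4}
Let $\gamma>1$ and let $E$ be measurable.
\begin{enumerate}[label=(\roman*)]
\item $T_{\min}(E)\ge cL_E^{(\gamma-1)/(\gamma+1)}$, where $c=c(n,m,\gamma)>0$.
\item Let $E$ be $\gamma$-thick. Then $T_{\min}(E)=0$ in each of the following cases:

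{\rm(A)} $m=1$ and $D_E(r)=O(r^{-\kappa})$ as $r\to0$, for some $\kappa<\theta$;

{\rm(B)} $m$ is arbitrary and $D_E(r)=O(\log(1/r))$ as $r\to0$.
\item If $m\ge2$, there is an unobservable $\gamma$-thick set with $L_E<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $E$ be $\gamma$-thick. Suppose that for each $R$ there is $k$ such that $|E\cap B(z,r)|\ge r^k$ whenever $z=(x,y)\in\overline E$, $|x|\le R$ and $r\le1/2$. Put $a=\sup_y\inf\{|x|:(x,y)\in\overline E\}$. Then $T_{\min}(E)$ is given by
\[
\begin{array}{c|c|c|c}
0<\gamma<1&\gamma=1&\gamma>1,\ a=0&\gamma>1,\ a>0\\ \hline
0&a^2/(2n)&0&+\infty
\end{array}
\]
\end{corollary}

Indeed, if $b<a$, some box $B_b\times B(y,r)$ misses $E$. If $b\ge a+r$, then $\fm_E(b,r)$ is bounded below by a power of $r$. The theorems then apply.

\begin{enumerate}[label=$\boldsymbol{(c_{\arabic*})}$,leftmargin=2.6em]
\item The necessary condition of \cite[Theorem 1.4]{HWY} is thus also sufficient. The sets for which \cite{HWY} obtains a finite time all have $T_{\min}=0$. For large $n$ the maximum in Theorem~\ref{T3}(i) need not occur at $j=0$; see the end of Section~\ref{S5}.
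\item Corollary~\ref{cor} covers all $\gamma$-thick open sets that are periodic in $y$ and have Lipschitz boundary.
\item We do not obtain a complete classification of the sets that are not strips when $\gamma\ge1$. The optimal rates in Theorem~\ref{T2}(ii) and in case (B), and the endpoint $\kappa=\theta$ in case (A), are not determined here.
\end{enumerate}

\subsection{Outline of the Proof}
The main tool is a Remez inequality for Hilbert-valued solutions of differential inequalities. We apply it to the whole sequence $(A^ku)_{k\ge0}$, on which $A$ acts as a bounded shift. The small measure of the observation set is then raised to the number of angular modes, which is far smaller than the doubling index. This produces the exponent $\theta$.

For $\gamma=1$, we use a different fact. On each slice $\{y=\text{const}\}$, a finite sum of Hermite modes solves a hyperbolic equation, so the slices can be observed one at a time.

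Several ingredients are borrowed. The elliptic extension is from \cite{JL}, and the iteration is that of Lebeau and Robbiano \cite{LR} in the direct form of \cite{Mil}. The reduction to finitely many modes follows \cite[Section 4]{HWY}, and spherical harmonics are used for Grushin equations in \cite{DT}. The numbers $T_j$ are a quantitative Fattorini--Hautus test in the sense of \cite{ABGM}. The lower bounds adapt the Runge argument of \cite{Koe17,DK} and the wave packets of \cite{Koe20,AK}. The rate in Theorem~\ref{T2}(ii) is the one used in \cite{AK} for the half-heat equation.

Section~\ref{S2} contains the common estimates. Sections~\ref{S3}--\ref{S6} prove the four theorems in order.

\section{Uniform spectral inequality}\label{S2}

\subsection{Fourier decomposition and scaling}
The Fourier transform in $y$ turns $A$ into $H_s$ with $s=|\eta|$. We always write $\mu=s^{2/p}$. The unitary map $f\mapsto\mu^{n/4}f(\sqrt\mu\,\cdot)$ carries $\mu H$ to $H_s$. Let $\Pi_j$ be the projection on the $j$th \emph{band}, on which $A=\lambda_j|D_y|^{2/p}$. Functions in $\Ran P_\lambda(A)$ have frequencies $|\eta|\le(\lambda/\lambda_0)^{p/2}$.

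Let $\phi_0$ be the positive normalized ground state of $H$. Comparison with the barriers $e^{-(1\pm\eps)|x|^p/p}$ gives, for an eigenfunction $\phi\ne0$ of $H$, any $\eps>0$ and large $|x|$,
\begin{equation}\label{decay}
|\phi(x)|\le e^{-(1-\eps)|x|^p/p},\qquad\text{and}\qquad|\phi(x)|\ge e^{-(1+\eps)|x|^p/p}\ \text{ if $\phi=\phi_0$ or $n=1$.}
\end{equation}
If \eqref{obs} holds for $E\subset F\times\R^m$, then concentrating $\hat g$ on thin shells around $|\eta|=s$ gives
\begin{equation}\label{test}
2\lambda_j\mu\,e^{-2T\lambda_j\mu}\le C_{\rm obs}\,\varrho_j(s)^2\qquad(s>0,\ j\ge0).
\end{equation}

For $f\in\Ran P_\Lambda(H_s)$ we have $\|\nabla f\|^2+s^2\||x|^\gamma f\|^2\le\Lambda\|f\|^2$. Together with $\|f\|^2_{|x_1|<\rho}\le2\rho\|f\|\|\partial_1f\|$, this yields
\begin{equation}\label{loc}
\|f\|^2_{|x|>(4\Lambda/s^2)^{1/(2\gamma)}}\le\tfrac14\|f\|^2,\qquad\|f\|^2_{|x|<1/(8\sqrt\Lambda)}\le\tfrac14\|f\|^2.
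\end{equation}

The operator $H_s$ preserves the degree $\ell$ of spherical harmonics on $\Sp=\Sp^{n-1}$. When $n=1$, $\ell\in\{0,1\}$ is the parity. For $n\ge2$ and $f$ of degree $\ell$ we have $\ell\|f/|x|\|\le\|\nabla f\|$. Hence, in degree $\ell$, the second radius in \eqref{loc} may be replaced by $\rho_\ell=(1+\ell)/(16\sqrt\Lambda)$. Comparing the two radii, with $\beta=p/(2\gamma)$,
\begin{equation}\label{deg}
\Ran P_\Lambda(H)\text{ involves only degrees }\ell\le C\Lambda^\beta,\qquad\#\{j:\lambda_j\le\Lambda\}\le C\Lambda^{2\beta}.
\end{equation}
For the second bound, note that the radial factor of an eigenfunction has its zeros in the interval $[c\Lambda^{-1/2},\Lambda^{1/(2\gamma)}]$. By Sturm comparison they are at mutual distance at least $c\Lambda^{-1/2}$. So each degree contributes at most $C\Lambda^\beta$ eigenvalues.

\subsection{Remez inequalities}
We quote three results.
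\begin{enumerate}[leftmargin=3em]
\item[(R)] Let $X$ be a cube, or $\Sp$ with $n\ge2$, and let $G\subset X$ satisfy $|G|\ge\delta|X|$. A polynomial $q$ of degree at most $d$, $d\ge1$, with values in a Hilbert space satisfies
\[
\sup_X\|q\|^2\le(C/\delta)^{Cd}|G|^{-1}\int_G\|q\|^2.
\]
See \cite{BG} for cubes. For spheres, apply \cite{Naz} on a great circle through a maximum point. The $L^2$ form follows from Chebyshev's inequality.
\item[(LS)] If $Y\subset\R^m$ has density at least $\delta$ in every cube of side $r$ and $\hat g$ is supported in $B_S$, then $\|g\|\le(C/\delta)^{C(1+rS)}\|g\|_Y$ \cite{Kov}.
\item[(V)] If $|\partial^\alpha g|\le M|\alpha|!\,C_1^{|\alpha|}$ on $B_{2R}$ for all $\alpha$, and $G\subset B_R$ satisfies $|G|\ge\delta$, then $\sup_{B_R}|g|\le C\|g\|_G^\vartheta M^{1-\vartheta}$. Here $C$ and $\vartheta\in(0,1)$ depend only on $C_1,R,\delta$ and the dimension \cite{Ves,AEWZ}.
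\end{enumerate}

\begin{lemma}\label{ode}
Let $I$ be a compact interval, $K\ge1/|I|$, and let $U\in C^N(I)$ take values in a Hilbert space. Put $M=\max_{i<N}K^{-i}\|U^{(i)}\|$ and assume that $\|U^{(N)}\|\le K^NM$ on $I$. If $G\subset I$ and $|G|\ge\delta|I|$, then
\[
\min_IM^2\le(CN/\delta)^{CN}K\int_G\|U\|^2,\qquad\max_IM\le e^{K|I|}\min_IM.
\]
\end{lemma}
\begin{proof}
The second bound is Gronwall's lemma. For the first, rescale to $K=1$. Choose $I'\subset I$ with $1/4\le|I'|\le1/2$ in which $G$ has density at least $\delta$. On at least half of $G\cap I'$ we have $\|U\|^2\le\eps^2:=8\delta^{-1}\int_G\|U\|^2$. Select $N$ such points at mutual distance at least $\delta/(16N)$.

The Lagrange interpolant $q$ at these points satisfies $\|q^{(i)}\|\le(CN/\delta)^{2N}\eps$ on $I'$. Apply Rolle's theorem to $\operatorname{Re}\langle U-q,e\rangle$ for unit vectors $e$. For $i<N$ it gives
\[
\|(U-q)^{(i)}\|\le|I'|^{N-i}\max_{I'}\|U^{(N)}\|\le\tfrac12\max_{I'}M.
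\]
Hence $\max_{I'}M\le2(CN/\delta)^{2N}\eps$.
\end{proof}

\begin{lemma}\label{remez}
Let $U\in C^2(\overline{B_R})$ take values in a Hilbert space, with $\|\Delta U\|\le\nu^2\|U\|$ pointwise. Assume that on each sphere centred at $0$, $U$ agrees with a polynomial of degree at most $d$, $d\ge1$. If $X\subset B_R$, $|X|\ge\delta|B_R|$ and $0<\rho_1\le\delta R/4$, then
\[
\int_{\rho_1<|x|<R}\|U\|^2\le e^{C\nu R}(R/\rho_1)^{Cd}\int_X\|U\|^2,\qquad C=C(n).
\]
\end{lemma}
\begin{proof}
For $n=1$, use Lemma~\ref{ode} on $[-R,R]$ with $N=2$ and $K=\nu+1/R$.

For $n\ge2$, regard $V(\rho)=U(\rho\,\cdot)$ as an element of $L^2(\Sp)$. In polar coordinates,
\begin{equation}\label{rad}
\|V''\|\le k\|V'\|+k^2\|V\|,\qquad k(\rho)=(d+n)/\rho+\nu.
\end{equation}
Since $|k'|\le k^2$, the function $M_1=\|V\|+\|V'\|/k$ satisfies $|M_1'|\le3kM_1$. So it varies on $[\rho_1,R]$ by a factor of at most $e^{3\nu R}(R/\rho_1)^{3(d+n)}$.

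Let $G$ be the set of $\rho\in[\rho_1,R]$ for which $X$ has density at least $\delta/4$ in the sphere of radius $\rho$. Then $|G|\ge\delta R/(2n)$. Lemma~\ref{ode} with $N=2$ and $K=2k(\rho_1)$ gives
\[
\min M_1^2\le(R/\rho_1)^CK\int_G\|V\|^2.
\]
Finally, apply (R) on each sphere with radius in $G$. The Jacobian $\rho^{n-1}$ costs at most $(R/\rho_1)^n$.
\end{proof}

\subsection{Propagation of smallness}

\begin{proposition}\label{ext}
Let $R\ge1$. There is $C$ such that $\|f\|\le e^{C\sqrt\Lambda}\|f\|_{|x|>R}$ for all $s>0$, $\Lambda\ge1+s^2$ and $f\in\Ran P_\Lambda(H_s)$.
\end{proposition}
\begin{proof}
By orthogonality we may take $f$ of a single degree $\ell$. We first claim that
\begin{equation}\label{ext1}
\|f\|^2\le e^{C\sqrt\Lambda}\sum_{k\ge0}(2\Lambda)^{-2k}\|H_s^kf\|^2_{|x|>R+1}.
\end{equation}
If $\rho_\ell\ge R+1$, this follows from the refined form of \eqref{loc}. Otherwise consider the $\ell^2$-valued function $U=((2\Lambda)^{-k}H_s^kf)_{k\ge0}$. It solves $\Delta U=(s^2|x|^{2\gamma}-2\Lambda\mathcal S)U$, where $\mathcal S$ is the backward shift. So \eqref{rad} holds on $[\rho_\ell,R+2]$ with $k=C\sqrt\Lambda$. Lemma~\ref{ode} with $G=[R+1,R+2]$, together with \eqref{loc}, gives \eqref{ext1}.

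The $k$th term in \eqref{ext1} is at most $4^{-k}\|f\|^2$. We may therefore restrict the sum to $k\le N/2$, where $N$ is an even integer with $\sqrt\Lambda\le N\le C\sqrt\Lambda$.

Apply the truncated inequality to $g(\sqrt{H_s})f$, where $g(\xi)=(N\sin(\xi/N)/\xi)^N$. On $[0,\sqrt\Lambda]$ we have $g\ge e^{-\sqrt\Lambda}$. For $2k\le N$, the function $\xi^{2k}g(\xi)$ is even, has exponential type $1$ and is bounded by $N^{2k}$. Finite propagation speed for $\cos(t\sqrt{H_s})$ gives
\[
\|H_s^kg(\sqrt{H_s})f\|_{|x|>R+1}\le N^{2k}\|f\|_{|x|>R}.
\]
Since $(N^2/\Lambda)^k\le e^{C\sqrt\Lambda}$, the result follows.
\end{proof}

\begin{proposition}\label{holder}
Let $E$ be $\gamma$-thick at scale $L$, and let $R\ge1$. There are $R'>R$, $C$ and $\vartheta\in(0,1)$ such that, for all $g\in\bigcup_\lambda\Ran P_\lambda(A)$,
\[
\|g\|_{|x|>R'}\le C\|g\|_E^\vartheta\sup_{|\sigma|\le4L}\|\cosh(\sigma\sqrt A)g\|_{|x|>R}^{1-\vartheta}.
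\]
\end{proposition}
\begin{proof}
Put $w=\cosh(\sigma\sqrt A)g$. For $z_0=(x_0,y_0)$ with $|x_0|>R+10L$, use the variables
\[
\sigma=L\Sigma,\qquad x=x_0+LX,\qquad y=y_0+L(L+|x_0|)^\gamma Y.
\]
Then $(\partial_\Sigma^2+\Delta_X+a(X)\Delta_Y)w=0$, where $a=(|x_0+LX|/(L+|x_0|))^{2\gamma}$. On $\{|\Sigma|,|X|,|Y|<4\}$ this equation is elliptic with analytic coefficients, uniformly in $z_0$.

The interior analytic estimates \cite{MN} bound $\partial^\alpha w$ on $\{|\Sigma|,|X|,|Y|<3\}$ by $C^{|\alpha|+1}|\alpha|!$ times the $L^2$ norm of $w$ on the larger set. Let $Q^*$ be the fourfold dilate of $Q=Q_L(z_0)$. By (V) at $\Sigma=0$,
\[
\int_Q|g|^2\le C\Big(\int_{E\cap Q}|g|^2\Big)^\vartheta\Big(\int_{-4L}^{4L}\int_{Q^*}|w|^2\Big)^{1-\vartheta}.
\]
Integrate over these $z_0$ against $dz_0/|Q_L(z_0)|$ and use H\"older's inequality. The integral of $\1_Q(z)$ equals $1$ when $|x|>R':=R+11L$. The integral of $\1_{Q^*}(z)$ is at most $4^{n+m}$ and vanishes for $|x|\le R$.
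\end{proof}

By Plancherel's theorem, the two propositions give the following spectral inequality. If $E$ is $\gamma$-thick and $u\in\Ran P_\lambda(A)$ has frequencies $|\eta|\le S$, then
\begin{equation}\label{spec}
\|u\|\le e^{C(1+S+\sqrt\lambda)}\|u\|_E.
\end{equation}

\subsection{The Lebeau--Robbiano iteration}

\begin{lemma}\label{iter}
Let $T\le1\le M$, $C_0,q>0$ and $O\ge0$, and let $\cN\ge0$ be bounded on $(0,T]$. Suppose that
\[
\cN(t+\tau)\le e^{C_0K}O+e^{-K}\cN(t)\qquad\text{whenever }0<t<t+\tau\le T,\ K\ge M\tau^{-q}.
\]
Then $\cN(T)\le e^{CMT^{-q}}O$, where $C=C(C_0,q)$.
\end{lemma}
\begin{proof}
Let $\xi=1+1/(C_0+1)$, $t_k=T\xi^{-k/q}$ and $K_k=M(t_k-t_{k+1})^{-q}=K_0\xi^k$. Iterating gives
\[
\cN(T)\le O\sum_k\exp\Big(C_0K_k-\sum_{i<k}K_i\Big)=Oe^{(C_0+1)K_0}\sum_ke^{-K_k}.\qedhere
\]
\end{proof}

Let $\cA\ge0$ be self-adjoint on a closed subspace of an $L^2$ space. For $f\in\Ran P_\Lambda(\cA)$, put
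\[
\|f\|_{\Lambda,X}^2=\sum_{k\ge0}(2\Lambda)^{-2k}\|\cA^kf\|_X^2\ \ge\ \|f\|_X^2.
\]

\begin{lemma}\label{LR}
Let $0<\alpha<1$ and $C_1,\mu\ge1$. Suppose that $\|f\|\le e^{C_1\mu\Lambda^\alpha}\|f\|_{\Lambda,X}$ for all $\Lambda\ge1$ and $f\in\Ran P_\Lambda(\cA)$. Then, for $T\le1$ and all $f$,
\[
\|e^{-T\mu\cA}f\|^2\le\exp\big(C\mu T^{-\frac\alpha{1-\alpha}}\big)\int_0^T\|e^{-t\mu\cA}f\|_X^2\,dt,\qquad C=C(C_1,\alpha).
\]
\end{lemma}
\begin{proof}
On the disc $|w-1|\le0.7$ we have $|\log w|<1.21$. So the Taylor polynomial of degree $d$ of $(-\log w)^k$ at $1$ has error at most $C(1.21)^ke^{-cd}$ on $[1/e,1]$. Its coefficients in powers of $w$ have total size at most $C^d(1.21)^k$. Substitute $w=e^{-\cA/\Lambda}$, take $d=\lceil C\mu\Lambda^\alpha\rceil$ and absorb the error. This gives
\begin{equation}\label{sample}
\|f\|\le e^{C\mu\Lambda^\alpha}\max_{0\le i\le d}\|e^{-i\cA/\Lambda}f\|_X,\qquad f\in\Ran P_\Lambda(\cA).
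\end{equation}

Now let $u(t)=e^{-t\mu\cA}f$, and let $O^2$ be the integral in the statement. Given $K\ge M\mu\tau^{-\alpha/(1-\alpha)}$, put $\Lambda=8K/(\mu\tau)$. For large $M$, we have $d/(\mu\Lambda)\le\tau/4$, and $\mu\Lambda^\alpha$ is a small multiple of $K$. Also
\[
\|(1-P_\Lambda)u(t')\|\le e^{-4K}\|u(t)\|\qquad\text{for }t'\ge t+\tau/2.
\]
Apply \eqref{sample} to $P_\Lambda u(t')$, square, and average over $t'\in(t+\tau/2,t+3\tau/4)$. We obtain $\|u(t+\tau)\|\le e^KO+e^{-K}\|u(t)\|$, and Lemma~\ref{iter} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Stabilizability}
The implication (i)$\Rightarrow$(ii) is \eqref{spec} with $S=(\lambda/\lambda_0)^{p/2}$.

By \cite[Theorem 4.1]{LWXY}, the system is completely stabilizable if there are orthogonal projections $P_k$ with $\|P_kf\|\le C_k\|P_kf\|_E$ and $\|(1-P_k)e^{-tA}\|\le e^{-kt}$. This gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

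Assume (iv). Then $A+\1_EK$ is invertible, and so is its adjoint $A+K^*\1_E$. Therefore
\begin{equation}\label{hautus}
\|f\|\le C(\|Af\|+\|f\|_E),\qquad f\in D(A).
\end{equation}
Let $f$ be a fixed bump function rescaled to $Q=Q_L(z_0)$. Then $|Af|\le CL^{-2}\1_Q$, uniformly in $z_0$ and $L$. So \eqref{hautus} gives $|Q|\le CL^{-4}|Q|+C|E\cap Q|$. Taking $L$ large proves (i).

\subsection{Null controllability}
Since $\|e^{-tA}f-f\|\le t\|Af\|$, inequality \eqref{obs} also implies \eqref{hautus}. Hence observable sets are $\gamma$-thick. If $\gamma<1$, then (ii) and Lemma~\ref{LR}, with $\mu=1$ and $\alpha=p/2$, give observability with the stated cost.

Finally, for $F=\{|x|\ge a\}$ with $a>0$, \eqref{decay} gives $\varrho_0(s)\le Ce^{-cs}$. So the power in (ii) is optimal for $E\subset F\times\R^m$. Optimizing \eqref{test} in $s$ shows the same for the cost. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}
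In this section $\gamma=1$, so that $\lambda_j=2j+n$ and $A\ge n|D_y|$. We write $\sigma_b=b^2/2$.

\subsection{Hermite preliminaries}
For a finite sum $f$ of eigenfunctions of $H_s$, put $\psi=\frac s2\tanh(2st)|x|^2$. Since $\partial_t\psi+|\nabla\psi|^2=s^2|x|^2$, the norm $\|e^\psi e^{-tH_s}f\|$ is nonincreasing in $t$. As $s(1-\tanh(2s\tau))\le1/\tau$, we get
\begin{equation}\label{agmon}
\|e^{-\tau A}g\|_{|x|>b}\le e^{\sigma_b/\tau}\|e^{-\sigma_b|D_y|}g\|.
\end{equation}

Write $x=\sqrt{2\sigma}\,\omega$ with $\omega\in\Sp$. In the $i$th band, the Fourier transform of a solution is $e^{-s(\lambda_it+\sigma)}$ times a polynomial in $x$ of degree at most $i$ and with the parity of $i$. So, for fixed $(\omega,y)$, a solution with bounded frequencies that lies in the bands $i\le J$ has the form
\begin{equation}\label{ridge}
v(t,\sigma)=\sum_{i\le J}\ \sum_{\substack{0\le k\le i\\ k\equiv i\ (2)}}\sigma^{k/2}g_{ik}(t+\sigma/\lambda_i),
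\end{equation}
with smooth functions $g_{ik}$.

For $0<\tau<1/2$, fix a Gevrey function $\chi\ge0$ supported in $(0,\tau)$, with $\int\chi=1$ and $|\chi^{(l)}|\le(C(l+1)^2/\tau)^{l+1}$. Put $\tilde g(t)=\int\chi(t')g(t+t')\,dt'$.

\begin{lemma}\label{slice}
Let $J\ge1$, $0<\delta<1/2$ and $N'=J(J+1)(2J+1)$. Let $G\subset[\delta,\sigma_b]$ with $|G|\ge\delta$. Every $v$ of the form \eqref{ridge} satisfies, for $j\le J$ and all $t$,
\[
\big|\tilde g_{jj}^{(N')}(t+\sigma_b/\lambda_j)\big|\le\exp\Big(C\big(J+\log\tfrac1{\delta\tau}\big)^C\Big)\,\|v\|_{(t-\tau,\,t+\sigma_b/n+2\tau)\times G}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. A hyperbolic equation.} The operators $Y_i=\partial_\sigma-\lambda_i^{-1}\partial_t$ commute, and
\[
Y_i\big[\sigma^ag(t+\sigma/\lambda_k)\big]=a\sigma^{a-1}g+(\lambda_k^{-1}-\lambda_i^{-1})\sigma^ag'.
\]
Put $N_1=J(J+1)$ and perform the following operations on $\tilde v$.
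\begin{itemize}
\item Apply $\prod_{i\ne j}Y_i^{J+1}$. This removes the even bands $i\ne j$.
\item Multiply by $\sigma^{N_1-1/2}$. The odd bands now carry integer powers of $\sigma$ in $[0,2N_1)$, so applying $\prod_{i\ne j}Y_i^{2N_1}$ removes those with $i\ne j$.
\item Only band $j$ is left. Its highest power of $\sigma$ has coefficient $c_j\tilde g_{jj}^{(N')}$, where $|c_j|\ge(CJ)^{-2N'}$. Multiply by a power of $\sigma$ that makes all exponents nonnegative integers, the highest being $h\le CJ^3$.
\item Apply $Y_j^h$. The result is $h!\,c_j\tilde g_{jj}^{(N')}(t+\sigma/\lambda_j)$, which one more $Y_j$ annihilates.
\end{itemize}
Since $\sigma^{-a}Y_i\sigma^a=Y_i+a/\sigma$, we have obtained $N\le CJ^3$ operators
\[
X_i=\partial_\sigma-b_i\partial_t+a_i/\sigma,\qquad0<b_i\le1/n,\quad0\le a_i\le CN,
\]
such that $v_0=\tilde v$ and $v_i=X_iv_{i-1}$ satisfy
\begin{equation}\label{chain}
v_N=0,\qquad v_{N-1}=h!\,c_j\,\sigma^{-a_N}\tilde g_{jj}^{(N')}(t+\sigma/\lambda_j).
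\end{equation}

Let $\Gamma=(CN/\delta)^{CN^2}$, with $C$ large. Each $v_i$ is a combination of the $\partial_t^l\partial_\sigma^{i'}\tilde v$ with $l+i'\le i$. Conversely, the relation $\partial_\sigma v_{i-1}=v_i+b_i\partial_tv_{i-1}-a_iv_{i-1}/\sigma$ expresses $\partial_\sigma^N\tilde v$ through the $\partial_t^lv_i$ with $l\le N$ and $i<N$. On $[\delta,\sigma_b]$ all coefficients are at most $(CN/\delta)^{CN}$.

Integrate $X_iv_{i-1}=v_i$ along characteristics, for $i=N,\dots,1$. For $\sigma,\sigma_0\in[\delta,\sigma_b]$ this gives
\begin{equation}\label{prop}
|\partial_\sigma^N\tilde v(t,\sigma)|\le\Gamma\max_{i<N,\ l\le2N}\ \sup_{|t'-t|\le|\sigma-\sigma_0|}|\partial_t^l\partial_\sigma^i\tilde v(t',\sigma_0)|.
\end{equation}
The same holds for all time derivatives of $\tilde v$.

\step{Step 2. Iteration over scales.} By repeated bisection, choose nested intervals $\mathcal I_k\subset[\delta,\sigma_b]$ in which $G$ has density at least $\delta/\sigma_b$. Their lengths are $r_k=2^{-k}r_0$, where $\tau/(4\Gamma^2)\le r_0\le\tau/(2\Gamma^2)$. Let $\sigma_0$ be their common point.

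Apply (R) and Markov's inequality on $\mathcal I_k$ to the Taylor polynomial of degree $N-1$ at $\sigma_0$. For any smooth $f$ we get
\begin{equation}\label{tay}
\max_{i<N}|f^{(i)}(\sigma_0)|\le\Gamma\Big(r_k^{-N}\|f\|_G+r_k\sup_{\mathcal I_k}|f^{(N)}|\Big).
\end{equation}
Let $I_k$ be the neighbourhood of $[t,t+\sigma_b/n]$ of radius $\sum_{i<k}r_i\le\tau$. Put
\[
M_k=\max_{i<N,\ l\le2N(k+1)}\ \sup_{I_k}|\partial_t^l\partial_\sigma^i\tilde v(\cdot,\sigma_0)|,\qquad B_k=(CN(k+1)/\tau)^{CN(k+1)}.
\]
Let $O_v$ be the norm of $v$ in the statement. Use \eqref{tay} with $f=\partial_t^l\tilde v(t',\cdot)$, letting the time derivatives in $\|f\|_G$ fall on $\chi$. Then use \eqref{prop}. The result is
\[
M_k\le\Gamma r_k^{-N}B_kO_v+2^{-k}M_{k+1}.
\]
Moreover $M_k\le C_vB_k$, where $C_v$ depends on $v$ but not on $k$. So the remainder $2^{-k(k-1)/2}M_k$ tends to $0$.

With $\Theta=CN\log(\Gamma/\tau)$, we have $\Gamma r_k^{-N}B_k\le\exp(\Theta(k+1)^{3/2})$. Therefore
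\[
M_0\le O_v\sum_k2^{-k(k-1)/2}e^{\Theta(k+1)^{3/2}}\le e^{C\Theta^4}O_v.
\]
To conclude, evaluate \eqref{chain} at $\sigma=\sigma_0$ and at the time $t+(\sigma_b-\sigma_0)/\lambda_j\in I_0$.
\end{proof}

\subsection{Necessity: proof of (i)}
Suppose that \eqref{obs} holds with $nT<\sigma_b$. Choose $y_k$ with $|E\cap(B_b\times B(y_k,r))|\to0$, and apply \eqref{obs} to $g(x,y-y_k)$. In the limit, \eqref{obs} holds for $E'=\R^{n+m}\setminus(B_b\times B_r)$.

The function $\Psi(\zeta,y)=\partial_\zeta^n[\zeta(\zeta^2+|y|^2)^{-(m+1)/2}]$ is harmonic off the origin and homogeneous of degree $-n-m$. Put
\[
u_a(t,x,y)=\Psi(nt+|x|^2/2-a,\,y).
\]
For $a<0$, its Fourier transform in $y$ is $c|\eta|^ne^{-(nt+|x|^2/2-a)|\eta|}$. So $u_a$ is then an $L^2$ solution.

The map $a\mapsto u_a\in L^2((0,T)\times E')$ is real analytic on $(-\infty,\sigma_b)$. This follows from $|\partial_\zeta^k\Psi(Z)|\le C^{k+1}k!\,|Z|^{-n-m-k}$, because the argument of $\Psi$ stays away from $0$. Fix $a\in(nT,\sigma_b)$. By the Hahn--Banach theorem, $u_a$ is a limit in this space of combinations of the $u_{a'}$ with $a'<0$. Write these combinations as $\Psi_i(nt+|x|^2/2,y)$, with $\Psi_i$ harmonic in $\{\zeta>0\}$.

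By observability, the $\Psi_i$ are bounded in $L^2_{\rm loc}(\{\zeta>nT\})$. A subsequence therefore converges to a function harmonic in $\{\zeta>nT\}$. The limit equals $\Psi(\zeta-a,y)$ for $\zeta>\sigma_b$, and hence everywhere except at $(a,0)$. This is impossible, since $\Psi$ is unbounded near $0$. \qed

\subsection{Sufficiency: proof of (ii)}
Fix $T>\sigma_b/n$ and a small $t_0\le T-\sigma_b/n$. By density we may take $u(t)=e^{-tA}g$ with $g\in\bigcup_\lambda\Ran P_\lambda(A)$. Put
\[
\cN(t)=\|e^{-\sigma_b|D_y|}u(t)\|,\qquad O=\|u\|_{(0,T)\times E}.
\]
Since $\|u(T)\|\le\cN(t_0)$, Lemma~\ref{iter} reduces the proof to the following claim. For some $q$,
\begin{equation}\label{goal}
\cN(t+6\tau)\le e^{CK}O+e^{-K}\cN(t)\qquad\text{whenever }t+6\tau\le t_0,\ K\ge\tau^{-q}.
\end{equation}
Let $J=\lceil(\sigma_b+1)/\tau\rceil$, $v=\1_{|D_y|\ge1}\sum_{j\le J}\Pi_ju$ and $w=u-v$.

\step{Step 1. High bands and low frequencies.} We show that for $K\ge\tau^{-2}$,
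\begin{equation}\label{wbound}
\|w(t+3\tau)\|\le e^{CK}O+e^{-K}\cN(t).
\end{equation}
Choose $t'\in[t+2\tau,t+3\tau]$ with $\|u(t')\|_E\le\tau^{-1/2}O$. Use Proposition~\ref{holder} with $R=b+1$, estimate \eqref{agmon}, and the bound $\|\cosh(\sigma\sqrt A)e^{-\tau A}\|\le e^{\sigma^2/(4\tau)}$. They give
\[
\|u(t')\|_{|x|>R'}\le e^{C/\tau}O^\vartheta\cN(t)^{1-\vartheta}.
\]
Let $u_K=\1_{|D_y|\le K}u(t')$ and $\Lambda=2K^2$. Then $\|(1-P_\Lambda)u_K\|\le e^{\sigma_bK-4\tau K^2}\cN(t)$. By Proposition~\ref{ext},
\[
\|u_K\|\le e^{CK}\big(\|u(t')\|_{|x|>R'}+e^{-4\tau K^2}\cN(t)\big)\le e^{C'K}O+e^{-2K}\cN(t).
\]
The last step uses Young's inequality and $\tau K\ge1/\tau$.

The part of $w$ with $|\eta|>K$ lies in the bands $j>J$. At time $t+3\tau$ its norm is at most $\sup_{s>K}e^{\sigma_bs-6\tau Js}\cN(t)\le e^{-6K}\cN(t)$. This proves \eqref{wbound}.

\step{Step 2. Good slices.} Let $r=c_0\tau^{1/(1-\kappa)}$ and $\delta_0=\exp(-r^{-\kappa})$. With $E_y=\{x:(x,y)\in E\}$, put
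\[
Y=\{y:|E_y\cap B_b|\ge\delta_0\}.
\]
By the hypothesis and Fubini's theorem, $|Y\cap B(y,r)|\ge c\delta_0$ for every $y$. If $c_0$ is small, (LS) gives
\begin{equation}\label{LSY}
\|f\|\le e^{\tau^{-C}+\tau S/2}\|f\|_Y\qquad\text{whenever }\operatorname{supp}\hat f\subset\overline{B_S}.
\end{equation}

Put $\delta=c\delta_0^2$. For $y\in Y$, consider the directions $\omega$ for which
\[
G=\{\sigma\in[\delta,\sigma_b]:\sqrt{2\sigma}\,\omega\in E_y\}
\]
has measure at least $\delta$. These directions form a set of measure at least $\delta$, because the other directions and the ball $\{\sigma<\delta\}$ together carry a volume of at most $C\delta^{1/2}\le\delta_0/2$.

Write $v$ as in \eqref{ridge}, and let
\[
Z_j(\omega,y)=\tilde g_{jj}^{(N')}(t+4\tau+\sigma_b/\lambda_j).
\]
This is a homogeneous polynomial of degree $j$ in $\omega$. Apply Lemma~\ref{slice} in the good directions. Then use (R) on $\Sp$ if $n\ge2$; if $n=1$, $|Z_j|$ does not depend on $\omega$. Since $J+\log(1/\delta)\le\tau^{-C}$, integration over $Y$ gives
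\begin{equation}\label{Zj}
\|Z_j\|_{\Sp\times Y}\le e^{\tau^{-C}}\|v\|_{(t+3\tau,T)\times E}\le e^{\tau^{-C}}\big(O+\sqrt T\,\|w(t+3\tau)\|\big).
\end{equation}

\step{Step 3. Conclusion.} Let $a_\alpha(\eta)$ be the coefficients of $\hat v(0,\cdot,\eta)$ in the orthonormal Hermite basis of $H_s$. They vanish for $s<1$. Reading off the leading terms of the Hermite polynomials, we find
\[
\hat Z_j=(-\lambda_js)^{N'}s^{\frac n4+\frac j2}e^{-\sigma_bs}\int\chi(t')e^{-\lambda_js(t+4\tau+t')}\,dt'\sum_{|\alpha|=j}\frac{2^j\,a_\alpha(\eta)\,\omega^\alpha}{\pi^{n/4}\sqrt{\alpha!}}.
\]
For homogeneous polynomials of degree $j$, the $L^2(\Sp)$ norm and the norm of the coefficients are equivalent up to a factor $C^{j+1}$. Hence
\[
\|e^{-\sigma_b|D_y|}\Pi_jv(t+5\tau)\|\le e^{\tau^{-C}}\|Z_j\|,\qquad\|\1_{|D_y|>S}Z_j\|\le e^{\tau^{-C}-3\tau S}\cN(t).
\]
Take $S=K/\tau$. Apply \eqref{LSY} to $\1_{|D_y|\le S}Z_j$, then use \eqref{Zj}, and then \eqref{wbound} with $3K$ in place of $K$. This gives
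\[
\|Z_j\|\le e^{\tau^{-C}}\big(e^{CK}O+e^{-5K/2}\cN(t)\big).
\]
Summing over $j\le J$ and adding $w$ proves \eqref{goal}, provided $q$ is large. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}
From now on $\gamma>1$, so $\beta<1$. Note that $\frac{\gamma-1}{\gamma+1}=1-\frac2p$. By \eqref{test}, $T_{\min}(E)\ge T_j$ for every $j$.

\subsection{The ground state}
Let $I(s)=\int_Fe^{-2s|x|^p/p}\,dx$ and $\Phi(s)=\inf_{r>0}(D(r)+2sr^p/p)$. The layer cake formula gives
\[
e^{-\Phi(s)}\le I(s)\le\eps^{-1}e^{-\Phi((1-\eps)s)}.
\]
With \eqref{decay} and $\eps\to0$, this proves the formula for $T_0$ in \eqref{T0}, for every $n$. A direct computation gives
\begin{equation}\label{leg}
\min_{r>0}\big(Lr^{-\theta}+2sr^p/p\big)=(\theta L/2)^{1-2/p}s^{2/p}.
\end{equation}
This yields the stated value of $T_0$ when $r^\theta D(r)$ has a limit.

In general, let $0<L<L_E$ and choose $r_k\to0$ with $D(r_k)\ge Lr_k^{-\theta}$. Define $s_k$ by $2s_kr_k^p/p=Lr_k^{-\theta}$. Treating $r\le r_k$ and $r\ge r_k$ separately gives $\Phi(s_k)\ge Lr_k^{-\theta}-C$. Hence
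\[
T_0\ge\frac{(2/p)^{2/p}}{2\lambda_0}\,L_E^{1-2/p}.
\]
This settles the case $L_E=\infty$, so we now assume $L_E<\infty$.

\subsection{Proof of (i)}
Let $\mu,\Lambda\ge1$, $r\le1$ and $f\in\Ran P_\Lambda(H)$. Apply Lemma~\ref{remez} to $U=((2\Lambda)^{-k}H^kf)_{k\ge0}$, with
\[
R=\sqrt\mu\,r+(4\Lambda)^{1/(2\gamma)},\qquad X=\sqrt\mu\,(F\cap B_r),\qquad\nu^2=R^{2\gamma}+2\Lambda,\qquad d\le C\Lambda^\beta.
\]
Take $\delta=|X|/|B_R|$ and $\rho_1=\min(\delta R/4,\,1/(8\sqrt\Lambda))$. By \eqref{loc},
\begin{equation}\label{key}
\|f\|\le\exp\Big(C\big[\mu^{p/2}r^p+\Lambda^\beta\big(D_+(r)+\log(2\mu\Lambda)\big)\big]\Big)\|f\|_{\Lambda,\sqrt\mu F},
\end{equation}
where $D_+=\max(D,0)$ and $C=C(n,\gamma)$.

If $r=\xi\mu^{-1/\theta}$, then $\mu^{p/2}r^p=\xi^p\mu$ and $D_+(r)\le(L_E+o(1))\xi^{-\theta}\mu$ as $\mu\to\infty$. For an eigenfunction, $\|f\|_{\Lambda,\sqrt\mu F}\le2\|f\|_{\sqrt\mu F}$. Optimizing in $\xi$ therefore gives
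\[
T_j\le C\lambda_j^{\beta-1}L_E^{1-2/p}.
\]
So $T_*=\max_jT_j$ exists and satisfies the two-sided bound. It remains to prove \eqref{obs} for $T>T_*$.

For a strip, \eqref{obs} splits according to the frequency $\eta$. Any bounded range $|\eta|\le s_0$ is covered by \eqref{spec} and Lemma~\ref{LR}. So let $s$ be large, and put
\[
u(t)=e^{-t\mu H}f=\sum_je^{-t\mu\lambda_j}f_j,\qquad O^2=\int_0^T\|u\|_{\sqrt\mu F}^2\,dt.
\]
We must show that $\|u(T)\|\le CO$, uniformly in $s$.

Fix $\tau\le\min(1,(T-T_*)/4)$. With $\xi=1$, \eqref{key} gives the hypothesis of Lemma~\ref{LR} for any $\alpha\in(\beta,1)$. Hence $\|u(\tau)\|\le e^{C_\tau\mu}O$. Choose $J$ with $\tau\lambda_J\ge C_\tau$. The part $w$ of $u$ in the modes $j>J$ then satisfies $\|w(t)\|\le O$ for $t\ge2\tau$.

The functions $e^{-\lambda_jt}$, $j\le J$, are linearly independent in $L^2(0,\tau)$. Using this at each point of $\sqrt\mu F$, we get
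\[
e^{-4\tau\mu\lambda_j}\varrho_j(s)^2\|f_j\|^2\le C\mu\int_{2\tau}^{2\tau+\tau/\mu}\|u-w\|_{\sqrt\mu F}^2\,dt\le C\mu O^2.
\]
For large $s$ and $j\le J$ we have $\varrho_j(s)\ge e^{-(T_j+\tau)\lambda_j\mu}$. Therefore
\begin{equation}\label{mode}
e^{-T\mu\lambda_j}\|f_j\|\le CO\qquad\text{whenever }j\le J\text{ and }T\ge T_j+4\tau.
\end{equation}
Summing over $j\le J$ and adding $w$ proves (i).

\subsection{Proof of (ii)}
Let $n=1$. The eigenvalues are simple; denote the normalized eigenfunctions by $\phi_j$.

First, $\lambda_1>3\lambda_0$. Indeed, $\phi_1(|z|)/|z|$ is an eigenfunction of $-\Delta+|z|^{2\gamma}$ on $\R^3$ with eigenvalue $\lambda_1$, and $|z|^{2\gamma}>\sum_i|z_i|^{2\gamma}$ almost everywhere.

Next fix $j$ and $\eps>0$. By \eqref{decay} and the simplicity of the zeros of $\phi_j$, the set $\{|\phi_j|<\xi\phi_0^{1+\eps}\}$ has measure at most $C\xi$ for small $\xi$. Take $\xi=c\varrho_0^2$, and let $G$ be $\sqrt\mu F$ with this set removed. Then $\int_G\phi_0^2\ge\varrho_0^2/2$. Since $\phi_0\in L^1$, H\"older's inequality gives
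\[
\varrho_j^2\ge\xi^2\int_G\phi_0^{2+2\eps}\ge c\varrho_0^4\Big(\int_G\phi_0^2\Big)^{1+2\eps}\ge c\varrho_0^{6+4\eps}.
\]
Thus $T_j\le(3\lambda_0/\lambda_1)T_0$ for all $j\ge1$, and $T_{\min}(E)=T_0$.

Condition \eqref{crit} is necessary by \eqref{test}. Conversely, it implies $T_0\le T$, and so $\max_{j\ge1}T_j<T$. For small $\tau$, the argument leading to \eqref{mode} then controls all modes $j\ge1$.

It remains to control $f_0$. The count after \eqref{deg} gives $\lambda_j\ge cj^{1/\beta}$, so $\sum1/\lambda_j<\infty$. By the M\"untz--Sz\'asz theorem, $e^{-\lambda_0t}$ is at positive distance in $L^2(0,1)$ from the span of the other $e^{-\lambda_jt}$. Consequently
\[
\varrho_0(s)^2\|f_0\|^2\le C\mu\int_0^{1/\mu}\|u\|^2_{\sqrt\mu F}\,dt,
\]
and \eqref{crit} gives $e^{-T\mu\lambda_0}\|f_0\|\le CO$. \qed

\smallskip
To justify $(c_1)$, take $F=\{|x|\ge1\}\cup\{|x_1|\le\exp(-|x|^{-\theta})\}$, so that $r^\theta D(r)\to1$. Let $\lambda_j$ be the lowest eigenvalue that has an eigenfunction odd in $x_1$. This eigenfunction vanishes on $\{x_1=0\}$, so \eqref{decay} and \eqref{leg} with $L=3$ give $T_j\ge3^{1-2/p}(\lambda_0/\lambda_j)T_0$. The trial function $x_1\phi_0$ and Heisenberg's inequality give $\lambda_j\le(1+4/n)\lambda_0$. Hence $T_j>T_0$ for large $n$.

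\section{Proof of Theorem \ref{T4}}\label{S6}
We use the standard cutoff functions \cite[Theorem 1.4.2]{Hor}. They pass from $0$ to $1$ over a distance $h$, and their derivatives of order $k\le K$ are bounded by $(CK/h)^k$.

\subsection{Proof of (i): the necessary density bound}
Let $\phi^\eta$ be the positive normalized ground state of $H_{|\eta|}$. By analytic perturbation theory \cite[Chapter VII]{Kato}, the map $\eta\mapsto\phi^\eta\in L^2$ extends holomorphically to a neighbourhood of $e_1$. Scaling and Cauchy's estimates give
\[
\big\|\partial_{\eta_i}^k\big(e^{-t\lambda_0|\eta|^{2/p}}\phi^\eta\big)\big\|\le Ck!\,(C/s)^k\qquad(|\eta-se_1|\le cs,\ t\ge0).
\]
Let $\chi$ be a cutoff of order $K$, supported in $B(e_1,c)$ and equal to $1$ on $B(e_1,c/2)$. Let $u=e^{-tA}g$, where
\[
\hat g=s^{-m/2}\chi(\eta/s)e^{-iy_0\cdot\eta}\phi^\eta.
\]
Then $\|u(T)\|\ge ce^{-CT\mu}$ and $|u|\le Cs^C$. By Plancherel's theorem, $\|(y-y_0)_i^Ku(t)\|\le C(CK/s)^K$.

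Together with \eqref{decay}, this shows that $u(t)$ has norm at most $Ce^{-K}$ outside $B_r\times B(y_0,r^p)$, provided $sr^p\ge C_1K$. So \eqref{obs} implies, after taking the infimum over $y_0$,
\[
e^{-CT\mu}\le C_T\big(s^Ce^{-D_E(r)/2}+e^{-K}\big).
\]
Take $K=\lceil C_2T\mu\rceil$ with $C_2$ large. For small $r$, define $s$ by $sr^p=2C_1C_2T\mu$, so that $\mu=(CT)^{2/(p-2)}r^{-\theta}$. The last term is absorbed, and we get $D_E(r)\le CT\mu+O(\log s)$. Hence $L_E\le CT^{p/(p-2)}$. \qed

\subsection{Proof of (ii)}
Since $4\beta<\theta$, we may assume $\kappa\ge4\beta$ in case (A). Fix a small $\eps>0$. Let $\lambda$ be large, and let $\lambda^{1-2\eps}\le K\le C\lambda^{p/2}$.

Call a quantity \emph{negligible} if it is at most $\exp(-K/\log^C\lambda)$, where $C$ is independent of $\lambda$, $K$ and the functions involved. Taking a fixed positive power preserves this property. So does multiplication by $\exp(C\lambda^{1-3\eps})$.

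\begin{proposition}\label{negl}
Let $u\in\Ran P_\lambda(A)$ with $\|u\|\le1$. If $\sup_{a\ge0}(2\lambda)^{-a}\|A^au\|_E$ is negligible, where $a$ runs over the reals, then $\|u\|$ is negligible.
\end{proposition}
\begin{proof}
The hypothesis survives the removal of a spectral component of negligible norm. By Propositions~\ref{holder} and \ref{ext}, the component with $|\eta|\le\lambda^{1-3\eps}$ is negligible, and we remove it. Then $u$ involves only bands with $\lambda_j\le\Lambda$, for some $\Lambda\le\lambda^{1-2(1-3\eps)/p}$. We may assume $\Lambda\ge\lambda_0$.

Put $\Lambda'=\Lambda\lambda^{-\eps}$ in case (A), and $\Lambda'=\lambda_0/4$ in case (B). We will show that the component in the bands $\lambda_j>2\Lambda'$ is negligible. Removing it and repeating at most $C/\eps$ times then proves the proposition.

\step{Step 1. Setting.} Let $J\le C\Lambda^{2\beta}$ be the number of bands involved, and put
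\[
v=\prod_{\lambda_j\le\Lambda'}(\lambda_0/\lambda)^p\big(\partial_y^2+(A/\lambda_j)^p\big)\,u,\qquad W=\big((2\lambda)^{-a}A^av\big)_{a\in\N}.
\]
In case (B) the product is empty. Its multiplier has modulus at most $1$. It vanishes on the bands $\lambda_j\le\Lambda'$, and has modulus at least $\lambda^{-CJ}$ on the bands $\lambda_j>2\Lambda'$. In particular, $v$ has frequencies at most $S=(\lambda/\Lambda')^{p/2}$.

Define $r$ by $Sr^p=\lambda^{1-3\eps}$; that is, $r=\lambda^{-1/\theta-3\eps/p}\Lambda'^{1/2}$. This $r$ is small. Put $\delta=\frac12e^{-D_E(r)}$. We have $\Lambda^{2\beta}\le\lambda^{1-1/\gamma+6\eps}$. In case (A), since $\kappa\ge4\beta$, we also have $\Lambda^{2\beta}r^{-\kappa}\le C\lambda^{\kappa/\theta+C\eps}$. So in both cases, for small $\eps$,
\begin{equation}\label{loss}
(\lambda/\delta)^{C\Lambda^{2\beta}}\le\exp(\lambda^{1-3\eps}).
\end{equation}
It therefore suffices to prove that $\|v\|$ is negligible.

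Tile $\R^m$ by cubes $I$ of side $2r^p$. With $E^x=\{y:(x,y)\in E\}$, let
\[
F_I=\{x\in B_r:|E^x\cap I|\ge\delta|I|\}.
\]
By Fubini's theorem, $|F_I|\ge\delta|B_r|$. By the Sobolev and Bernstein inequalities, any $g(y)$ with frequencies at most $S$ satisfies
\begin{equation}\label{sob}
\sum_I\sup_I\|\partial^\alpha g\|^2\le\lambda^CS^{2|\alpha|}\|g\|^2.
\end{equation}

\step{Step 2. Derivatives at one point of each cube.} We claim that there is a negligible $\eps_1$ such that, for $1\le k\le\log(1/\eps_1)$,
\begin{equation}\label{jets}
\sum_I\int_{F_I}\min_{y\in I}\max_{|\alpha|\le k}\|\partial_y^\alpha W(x,y)\|^2\,dx\le\lambda^{Ck}\eps_1^2.
\end{equation}

In case (A), let $V=((2\lambda)^{-a-pl}A^{a+pl}u)_{a,l\in\N}$. Its $(a,l)$ component has norm at most $2^{-a-l}$, so the hypothesis makes $\|V\|_E$ negligible. With $\mathcal S$ the shift in $l$,
\[
\prod_{\lambda_j\le\Lambda}\big(\partial_y^2+(2\lambda/\lambda_j)^p\mathcal S\big)V=0.
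\]
For $x\in F_I$, Lemma~\ref{ode} applies on $I$ with $N=2J$ and with $\lambda^p$ as its constant $K$. It provides a point of $I$ at which
\[
\|\partial_y^iV\|\le\lambda^{pi}(\lambda/\delta)^{CJ}\|V(x,\cdot)\|_{E^x\cap I}
\]
for $i<2J$. Differentiating the equation extends this to all $i$. Now $\partial_y^iW$ is a combination of shifts of the $\partial_y^{i+i'}V$ with $i'\le2J$, whose coefficients have total size at most $C^J$. So \eqref{jets} follows from \eqref{loss}.

In case (B), we have $\delta\ge\lambda^{-C}$, and $\|W\|_E\le\eps_0=\exp(-K/\log^C\lambda)$. Let $k_1=\lceil\log(1/\eps_0)/\log^2\lambda\rceil$. For $x\in F_I$, choose a subcube $I'$ of side $h\asymp\lambda^{-C_2}$ in which $E^x$ has density at least $\delta$. Let $q$ be the Taylor polynomial of $W(x,\cdot)$ of degree $k_1-1$ at the centre of $I'$. By (R),
\[
\sup_{I'}\|q\|\le\lambda^{Ck_1}\Big(h^{-m/2}\|W(x,\cdot)\|_{E^x\cap I}+h^{k_1}\sum_{|\alpha|=k_1}\sup_I\|\partial_y^\alpha W(x,\cdot)\|\Big),
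\]
with $C$ independent of $C_2$. For large $C_2$, \eqref{sob} gives $\sum_I\int_{F_I}\sup_{I'}\|q\|^2\,dx\le e^{-2k_1}$. Markov's inequality then yields \eqref{jets} with $\eps_1=e^{-k_1/2}$.

\step{Step 3. Filling the cubes.} Let $U=(U_l)_{l\in\N}$, where $U_l=(2S^2)^{-l}\Delta_y^lW$. Put $k=2\lfloor\log(1/\eps_1)/\log^2\lambda\rfloor$. The components with $l>k/4$ have total norm at most $C2^{-k/4}$.

For $l\le k/4$, expand $U_l$ on $I$ to order $k/2$ at the minimizing point in \eqref{jets}. By \eqref{jets} and \eqref{sob},
\[
\|U_l\|_{\bigcup_IF_I\times I}\le\lambda^{Ck}\eps_1+\lambda^C\frac{(2mSr^p)^{k/2}}{(k/2)!}.
\]
Since $Sr^p=\lambda^{1-3\eps}=o(k)$, the norm of $U$ on $\bigcup_IF_I\times I$ is negligible.

\step{Step 4. Propagation in $x$.} Since $\Delta_x=-A-|x|^{2\gamma}\Delta_y$, we have $\|\Delta_xU\|\le2(\lambda+S^2r^{2\gamma})\|U\|$ for $|x|\le r$. By \eqref{deg}, $U$ involves only degrees at most $C\Lambda^\beta$.

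For each $y\in I$, apply Lemma~\ref{remez} with $R=r$, $X=F_I$ and $\rho_1=\delta r/4$. Here $\nu R\le C\lambda^{1-3\eps}$. In view of \eqref{loss}, $W$ is negligible on $\{r/2<|x|<r\}\times\R^m$.

Now take the Fourier transform in $y$. For $1\le s\le S$, apply Lemma~\ref{remez} to $\hat W(\cdot,\eta)$, with $X$ this annulus and
\[
R=r+(4\lambda/s^2)^{1/(2\gamma)},\qquad\nu^2=2\lambda+s^2R^{2\gamma},\qquad\rho_1=\lambda^{-C}.
\]
Then $\nu R\le C(\sqrt\lambda+Sr^p+\lambda^\beta)\le C\lambda^{1-3\eps}$. By \eqref{loc} and \eqref{loss}, $\|v\|$ is negligible.
\end{proof}

We now deduce (ii). Put
\[
\mathcal K(\lambda)=\sup\{-\log\|u\|_{\lambda,E}:u\in\Ran P_\lambda(A),\ \|u\|=1\}.
\]
By Theorem~\ref{T1}, $\mathcal K(\lambda)\le C\lambda^{p/2}$. By Lemma~\ref{LR}, it suffices to show that $\mathcal K(\lambda)/\lambda^{1-\eps}$ is bounded above on $[1,\infty)$.

Suppose that $\lambda$ is large and $K_0:=\mathcal K(\lambda)/2>\lambda^{1-\eps}$. Choose a unit vector $u\in\Ran P_\lambda(A)$ with $\|u\|_{\lambda,E}\le e^{-K_0}$. Put $h=\lambda^{-\eps/2}$ and $K=\lfloor c_1hK_0\rfloor\ge\lambda^{1-2\eps}$.

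On $\Ran P_\lambda(A)$, write $A=\lambda\sin^2\varphi$ with $0\le\varphi\le\pi/2$. Let $\chi$ be an even, $\pi$-periodic cutoff of order $K$, equal to $0$ on $[0,h/2]$ and to $1$ on $[h,\pi/2]$. Put $\tilde u=\chi(\varphi)u$. Then
\[
(2\lambda)^{-a}A^a\tilde u=g_a(\varphi)u,\qquad g_a=2^{-a}\chi\,|\sin\varphi|^{2a}.
\]
Cauchy's estimates on discs of radius $h/4$ give $|g_a^{(K)}|\le(CK/h)^K$, uniformly in $a\ge0$.

Truncate the Fourier series of $g_a$ at degree $c_0K_0$. If $c_1/c_0$ is small, the error is at most $CK_0e^{-K}$. The truncation is a polynomial in $A/(2\lambda)$ whose coefficients have total size at most $C^{c_0K_0}$. This is at most $e^{K_0/2}$ if $c_0$ is small. So $\tilde u$ satisfies the hypothesis of Proposition~\ref{negl}, and $\|\tilde u\|$ is negligible.

Let $\lambda'=\lambda h^2=\lambda^{1-\eps}$ and $u'=P_{\lambda'}u$. Then $\|u-u'\|\le\|\tilde u\|$, so $\|u'\|\ge1/2$ and $\|u'\|_{\lambda,E}$ is negligible. For every $k$,
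\[
\|u'\|_{\lambda',E}\le\lambda^k\|u'\|_{\lambda,E}+2^{1-k}.
\]
So $\|u'\|_{\lambda',E}$ is negligible too, and $\mathcal K(\lambda')\ge\lambda^{-\eps/2}\mathcal K(\lambda)/\log^C\lambda$. For $\eps<1/2$ and large $\lambda$, this implies
\[
\frac{\mathcal K(\lambda')}{\lambda'^{1-\eps}}\ge\frac{\mathcal K(\lambda)}{\lambda^{1-\eps}}.
\]
Repeating the step brings $\lambda$ into a bounded interval, on which the ratio is bounded. \qed

\subsection{Proof of (iii)}
Let $r_i=2^{-i/p}$ and $\eps_i=\exp(-r_i^{-\theta})$, and put
\[
E=\{|x|\ge1\}\cup\bigcup_{i\ge1}E_i,\qquad E_i=\{r_{i+1}<|x|<r_i\}\times\big(2^{-i}\Z^m+B_{\eps_i}\big).
\]
This set is $\gamma$-thick and $\Z^m$-periodic in $y$, and $L_E<\infty$.

Fix $k$. For $m\ge2$, the Laplacian on $\R^m/\Z^m$ has eigenvalues of arbitrarily large multiplicity. So there is a periodic $G\ne0$ with $-\Delta G=\nu^2G$, $\nu>0$, that vanishes to order $k$ on $\Z^m$. For a large integer $I$, let $s=2^I\nu$ and
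\[
f(x,y)=\mu^{n/4}\phi_0(\sqrt\mu\,x)\,G(2^Iy),\qquad\text{so that }Af=\lambda_0\mu f.
\]
Suppose that \eqref{obs} holds at time $T$. Apply it to $R^{-m/2}\psi(y/R)f$, with $\psi\in C_c^\infty$, and let $R\to\infty$. This gives
\[
e^{-2T\lambda_0\mu}\le C\int_{E\cap\{y\in[0,1]^m\}}|f|^2.
\]

On $E_i$ with $i\le I$, estimates \eqref{decay} and \eqref{leg} give
\[
|f|\le Cs^C\exp(-csr_i^p-kr_i^{-\theta})\le Cs^C\exp(-c'k^{1-2/p}\mu),
\]
where $c'>0$ does not depend on $k$. The sets $E_i$ with $i>I$ have total measure at most $\exp(-\frac12(s/\nu)^{\theta/p})$ per period, and $\theta/p>2/p$. The region $\{|x|\ge1\}$ contributes $O(e^{-cs})$.

Letting $I\to\infty$ gives $\lambda_0T\ge c'k^{1-2/p}$. Since $k$ is arbitrary, $E$ is not observable. \qed

\end{document}
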